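\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\vre}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Equidistribution for isometric actions]
{On Gorodnik and Nevo's \\ equidistribution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorodnik and Nevo that, for an
isometric action on a space of possibly infinite measure, a mean ergodic
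theorem implies uniform equidistribution of all orbits, with a rate for
H\"older functions. On a given ball the averages involve only one fixed
subset of the group, and a single integration bounds its mass. The proof
needs no regularity assumption on the limit, and it gives a better exponent
from $L^p$-estimates when $p>1$.
\end{abstract}

\maketitle

\section{Equidistribution beyond compact spaces}

Let $G$ be a locally compact second countable (lcsc) group acting measurably
by isometries on an lcsc metric space $(X,d)$, and let $\mu$ be a Radon measure
on $X$ which is finite on balls. A family of bounded positive Borel measures
$\beta_t$ on $G$ defines operators
$$
\pi_X(\beta_t)f(x)=\int_G f(g^{-1}x)\,d\beta_t(g).
$$
Spectral methods often show that $\pi_X(\beta_t)f$ converges in the mean. The
problem considered here is to deduce convergence at every point, and to
transfer the rate. When $\mu(X)=\infty$, the total mass $\beta_t(G)$ is
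typically unbounded in $t$, so the operators are not averages in the usual sense.

\subsection{Historical background}

The distribution of dense orbits of groups of isometries was studied by
Arnol'd and Krylov \cite{AK} on the sphere and by Kazhdan \cite{K} on the
plane. For compact spaces, the passage from mean convergence to uniform
convergence goes back to Guivarc'h \cite{Gu}; see also \cite{GN1}. It rests on
equicontinuity and gives no rate. Clozel and Ullmo \cite[\S8]{CU} obtain rates
for smooth functions by means of elliptic operators.

The general result, with a rate and without compactness, is due to Gorodnik
and Nevo \cite[Th.~2.5]{GN}. It is the main theorem of their paper, and they
deduce from it their results on free groups, on lattices and on Kazhdan's
problem. The mean ergodic theorems which these applications require come from
other work, in particular \cite{GN1,GN2}.

\subsection{Isometric actions: one set for all orbits}

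The proof in \cite{GN} has two rounds. The first, their Lemma~3.1, bounds the
mass of the set of $g$ that send a given point $y$ into a given ball. It forms
an exceptional set, estimates it by Chebyshev's inequality, selects a threshold,
finds a good point near $y$, and transfers the bound back to $y$. The second
round repeats these steps for the error term, at a smaller scale.

We observe that all the sets in the first round lie in one set
$K\subset G$, and that $K$ in turn sends the whole ball into a ball three times
as large. Integrating this inclusion bounds $\beta_t(K)$. Only $K$ contributes
to the operators on the ball, so they behave there as they do on a compact
space, and one average over a small ball finishes the proof. No exceptional
sets, thresholds or good points are needed. The complete argument is
Section~\ref{sec:proof}, and it uses nothing beyond the triangle inequality and
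H\"older's inequality.

The plan of combining equicontinuity with smallness in the mean is that of
\cite{Gu} and \cite{GN}. Sets such as $K$ are familiar from the
\v Svarc--Milnor lemma \cite[I.8]{BH}. The final average is the usual way of
interpolating between a H\"older norm and a Lebesgue norm (compare \cite{N}).
The contribution of this note is the use of $K$ to eliminate the first round.

\subsection{Uniform rate of equidistribution: an application}

The applications in \cite[Th.~1.1, 1.2 and 1.5]{GN} use the theorem in the
following form. The terminology is recalled in Section~\ref{sec:statement}.

\begin{cor}\label{cor:exp}
Suppose that the mean ergodic theorem holds and that $\mu$ has local dimension
at most $\rho$. Let $f$ be H\"older with exponent $a$ and of bounded support.
If $\pi_X(\beta_t)f-\cP f$ has $L^2$-norm $O(e^{-\theta t})$ on each ball, then
uniformly for $x$ in each ball,
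$$
\pi_X(\beta_t)f(x)=\cP f(x)+O\left(e^{-\theta_a t}\right),
\qquad \theta_a=\frac{2a\theta}{2a+\rho}.
$$
\end{cor}

The exponent supplied by \cite[Th.~2.5]{GN} is $a\theta/(a+\rho)$.

\section{Statement of quantitative equidistribution results}
\label{sec:statement}

Fix $x_0\in X$, and write $X_r$ for the ball of radius $r$ about $x_0$. These
balls may be taken all open or all closed. Let $D_\vre(x)$ be the closed ball of
radius $\vre$ about $x$, and let $\|\cdot\|_{p,r}$ be the norm of
$L^p(X_r,\mu)$. Functions on $X_r$ are extended by zero. We write $C^a(X)_1$
for the set of functions satisfying
$$
\sup_x|f(x)|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{d(x,y)^a}\le 1 .
$$
The next two definitions are those of \cite{GN}.

\begin{definition}
The \emph{mean ergodic theorem} holds if $\pi_X(\beta_t)f$ converges in
$L^1(X_r,\mu)$ as $t\to\infty$, for all $r\in\NN$ and $f\in L^1(X_r,\mu)$.
\end{definition}

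For a bounded Borel function $f$ of bounded support, these limits fit together
to form a function $\cP f$, defined almost everywhere on $X$. We put
$$
E_{p,r}(f,t)=\|\pi_X(\beta_t)f-\cP f\|_{p,r}.
$$

\begin{definition}
\begin{enumerate}
\item The measure $\mu$ is \emph{uniformly of full support} if
$\inf_{x\in X_r}\mu(D_\vre(x))>0$ whenever $r\in\NN$ and $0<\vre\le1$.
\item It has \emph{local dimension at most $\rho$} if there are constants
$m_r>0$ with $\mu(D_\vre(x))\ge m_r\vre^\rho$ whenever $r\in\NN$, $x\in X_r$
and $0<\vre\le 1$.
\end{enumerate}
\end{definition}

The second condition implies the first. Under the first, $X_r$ is totally
bounded, since $\mu(X_{r+1})<\infty$ limits the number of disjoint balls
$D_\vre(x)$ with $x\in X_r$. Thus uniformly continuous functions of bounded
support are bounded, and $\cP f$ is defined for them.

\begin{theorem}\label{th:main}
Suppose that the action is isometric and that the mean ergodic theorem holds.
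Let $f$ be a uniformly continuous function on $X$ with $\supp(f)\subset X_r$.
\begin{enumerate}
\item If $\mu$ is uniformly of full support, then $\pi_X(\beta_t)f$ converges
uniformly on every ball. The limit is uniformly continuous on every ball and
represents $\cP f$. From now on $\cP f$ denotes this representative.

\item If $\mu$ has local dimension at most $\rho$ and $f\in C^a(X)_1$, then for
$1\le p<\infty$ and $t\ge t_r$,
\begin{equation}\label{eq:rate}
\sup_{y\in X_{r-1}}\left|\pi_X(\beta_t)f(y)-\cP f(y)\right|
\ll_r E_{p,r}(f,t)^{pa/(pa+\rho)}.
\end{equation}
Neither $t_r$ nor the implied constant depends on $f$, $a$ or $p$. The supremum
may be taken over all of $X_r$ if, for some $m_r'>0$,
\begin{equation}\label{eq:thick}
\mu(D_\vre(y)\cap X_r)\ge m_r'\vre^\rho
\qquad(y\in X_r,\ 0<\vre\le1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Th.~2.5]{GN} it is also assumed that $\mu$ is quasi-invariant and
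that $\cP f$ is uniformly continuous or H\"older on $X_r$. The exponent there is
$a/(a+\rho)$. This is our exponent for $p=1$, and ours is larger for $p>1$.
\end{remark}

\begin{remark}\label{r:radius}
The estimate in \cite[Th.~2.5]{GN} is printed with the ball $X_r$ on both
sides, while its proof gives $X_{r-1}$ on the left, as in \eqref{eq:rate}. The
printed form is false in general, as we show in Section~\ref{sec:example}.
Theorem~\ref{th:main} gives it under \eqref{eq:thick}, which is automatic when
$X_r=X$, when $X$ is ultrametric, and when $X$ is a length space. In all cases,
applying \eqref{eq:rate} with $r+1$ bounds the error on the whole of $X_r$ in
terms of $E_{p,r+1}(f,t)$.
\end{remark}

\section{Proof of equidistribution for isometric actions}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $A_t=\pi_X(\beta_t)$ and
$\omega(\vre)=\sup\{|f(z)-f(w)|:\,d(z,w)\le\vre\}$. Let
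$$
K=\{g\in G:\ d(x_0,gx_0)\le 2r\}.
$$
For $x\in X_r$, the number $d(g^{-1}x,x_0)=d(x,gx_0)$ differs from
$d(x_0,gx_0)$ by at most $d(x,x_0)$. Hence
\begin{equation}\label{eq:key}
\chi_{X_r}(g^{-1}x)\le\chi_K(g)\le\chi_{X_{3r}}(g^{-1}x)
\qquad(x\in X_r,\ g\in G).
\end{equation}
Integrating the second inequality in $g$ and then in $x$ gives
$$
\beta_t(K)\,\mu(X_r)\le\|A_t\chi_{X_{3r}}\|_{1,3r}.
$$
The right side converges by the mean ergodic theorem, and $\mu(X_r)>0$. So
$\beta_t(K)\le M$ for $t\ge t_r$, with $M$ and $t_r$ independent of $f$. By the
first inequality in \eqref{eq:key}, only $g\in K$ contribute to $A_tf$ on $X_r$.
Thus, for $x,y\in X_r$ and $t\ge t_r$,
\begin{equation}\label{eq:mod}
|A_tf(x)-A_tf(y)|\le\int_K|f(g^{-1}x)-f(g^{-1}y)|\,d\beta_t(g)
\le M\omega(d(x,y)).
\end{equation}

Let $u=A_tf-A_sf$ with $s,t\ge t_r$, and let $y\in X_r$. By \eqref{eq:mod},
we have $|u(y)|\le 2M\omega(\vre)+|u(x)|$ for all $x\in D_\vre(y)\cap X_r$. If
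this set has positive measure, averaging over it and applying H\"older's
inequality gives
\begin{equation}\label{eq:avg}
|u(y)|\le 2M\omega(\vre)+\mu(D_\vre(y)\cap X_r)^{-1/p}\,\|u\|_{p,r}.
\end{equation}
Note that $D_\vre(y)\cap X_r=D_\vre(y)$ when $y\in X_{r-1}$ and $\vre\le1$.

To prove (1), take $p=1$ in \eqref{eq:avg}. Since $\|u\|_{1,r}\to0$ as
$s,t\to\infty$,
$$
\limsup_{s,t\to\infty}\ \sup_{X_{r-1}}|A_tf-A_sf|\le 2M\omega(\vre)
\qquad(0<\vre\le1).
$$
Letting $\vre\to0$ shows that $A_tf$ converges uniformly on $X_{r-1}$. We are
free to enlarge $r$, so it converges uniformly on every ball. The limit agrees
almost everywhere with the $L^1$-limit $\cP f$, and it inherits \eqref{eq:mod}.

To prove (2), put $E=E_{p,r}(f,t)$. By (1) we may let $s\to\infty$ in
\eqref{eq:avg}. For $y\in X_{r-1}$ and $0<\vre\le1$ we obtain
$$
|A_tf(y)-\cP f(y)|\le 2M\vre^a+(m_r\vre^\rho)^{-1/p}E.
$$
Under \eqref{eq:thick} this holds for all $y\in X_r$, with $m_r'$ in place of
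$m_r$. If $0<E\le1$, the choice $\vre=E^{p/(pa+\rho)}$ gives \eqref{eq:rate}. If
$E=0$, let $\vre\to0$. If $E>1$, use that $|A_tf|$ and $|\cP f|$ are at most $M$
on $X_r$.
\end{proof}

\section{Completion of the proofs}

Theorem~\ref{th:main} is now proved. It remains to deduce the corollary and to
justify Remark~\ref{r:radius}.

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Rescale $f$ so that it lies in $C^a(X)_1$. Choose $r$ so that $X_{r-1}$
contains the given ball and $\supp(f)$, and apply \eqref{eq:rate} with $p=2$.
\end{proof}

\subsection{Estimates on the whole ball}

Let $\mu$ have local dimension at most $\rho$. If $X_r=X$, then
\eqref{eq:thick} is immediate. If $X$ is ultrametric, it follows from
$D_{\vre/2}(y)\subset X_r$. If $X$ is a length space, join $y\in X_r$ to $x_0$ by
a path of length at most $r+\vre/4$. Let $z$ be the point reached after length
$\vre/2$, or $z=x_0$ if the path is shorter than that. Then $d(y,z)\le\vre/2$ and
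$d(z,x_0)\le r-\vre/4$. Hence $D_{\vre/5}(z)\subset D_\vre(y)\cap X_r$, and
\eqref{eq:thick} holds with $m_r'=5^{-\rho}m_r$.

\subsection{The radius and the exponent: an example}\label{sec:example}

Let $\TT=\RR/\ZZ$, with $|x|$ the distance from $x$ to $0$, and put
\begin{align*}
U&=\bigcup_{n\ge2}\left\{x\in\TT:\ 2^{-n}<|x|<2^{-n}+2^{-n^2}\right\},\\
\phi(x)&=1+\tfrac12\dist(x,U)-\tfrac12\dist(x,\TT\setminus U).
\end{align*}
The function $\phi$ is even and $1$-Lipschitz, with values in
$[\frac34,\frac54]$. We therefore get a translation-invariant metric on
$X=\TT\times\ZZ/2\ZZ$ by setting
$$
d((x,i),(y,i))=|x-y|,\qquad d((x,i),(y,i+1))=\phi(x-y).
$$
Haar measure on $X$ has local dimension at most $1$. Take $x_0=(0,0)$. Then
$X_2=X$, while $X_1$ is the union of $\TT\times\{0\}$ with $U\times\{1\}$ for open
balls, or with $\overline U\times\{1\}$ for closed balls. The set
$\overline U\setminus U$ is countable.

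Let the discrete group $G=\QQ/\ZZ\times\ZZ/2\ZZ$ act by translations. For
integers $t\ge8$ put $\eta=1/t$, and let $\beta_t$ be the uniform probability
measure on the two points $(\pm\eta,1)$. Translation is continuous in $L^1$, so
the mean ergodic theorem holds, with $\cP h(x,i)=h(x,i+1)$.

Define $f(x,0)=|x|/2$ and $f(x,1)=0$. Then $\supp(f)\subset X_1$, and both $f$
and $\cP f$ belong to $C^a(X)_1$ with $a=1$. The error
$u_t=\pi_X(\beta_t)f-\cP f$ vanishes on $\TT\times\{0\}$, and
$$
u_t(x,1)=\tfrac12\left(\eta-|x|\right)_+
-\tfrac12\left(\eta-\left|x-\tfrac12\right|\right)_+ .
$$
The second term vanishes on $\overline U$. Since $0\in\overline U$, we have
$\sup_{X_1}|u_t|=\eta/2$. On the other hand, $U\cap\{|x|\le\eta\}$ has measure
$O_N(\eta^N)$ for every $N$, so $E_{p,1}(f,t)$ decays faster than any power of
$\eta$. Thus no positive power of $E_{p,1}(f,t)$ controls the error on $X_1$,
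and $X_{r-1}$ cannot be replaced by $X_r$ in \eqref{eq:rate} without a further
assumption.

In the same example, $\sup_{X_2}|u_t|=\eta/2$ and
$E_{p,3}(f,t)\asymp\eta^{1+1/p}$. So for $a=\rho=1$ the exponent in
\eqref{eq:rate} is best possible, for every $p$.

\begin{thebibliography}{GN2}

\bibitem[AK]{AK} V.~I. Arnol'd and A.~L. Krylov,
\emph{Uniform distribution of points on a sphere and certain ergodic properties
of solutions of linear ordinary differential equations in a complex domain},
Dokl. Akad. Nauk SSSR 148 (1963), 9--12.

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CU]{CU} L.~Clozel and E.~Ullmo,
\emph{\'Equidistribution des points de Hecke}, in: Contributions to automorphic
forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, 193--254.

\bibitem[GN]{GN} A.~Gorodnik and A.~Nevo,
\emph{On Arnold's and Kazhdan's equidistribution problems},
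Ergodic Theory Dynam. Systems 32 (2012). Statements and numbering are quoted
from arXiv:1009.5076.

\bibitem[GN1]{GN1} A.~Gorodnik and A.~Nevo,
\emph{The ergodic theory of lattice subgroups},
Annals of Mathematics Studies 172, Princeton Univ. Press, 2010.

\bibitem[GN2]{GN2} A.~Gorodnik and A.~Nevo,
\emph{Ergodic theory and the duality principle on homogeneous spaces},
Geom. Funct. Anal. 24 (2014), 159--244.

\bibitem[Gu]{Gu} Y.~Guivarc'h,
\emph{G\'en\'eralisation d'un th\'eor\`eme de von Neumann},
C. R. Acad. Sci. Paris 268 (1969), 1020--1023.

\bibitem[K]{K} D.~Kazhdan, \emph{Uniform distribution on a plane},
Trudy Moskov. Mat. Ob\v s\v c. 14 (1965), 299--305.

\bibitem[N]{N} L.~Nirenberg, \emph{On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa 13 (1959), 115--162.

\end{thebibliography}

\end{document}
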